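\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\sm}{\smallsetminus}
\newcommand{\sub}{\subseteq}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\RF}{\mathcal R}
\newcommand{\PF}{\mathcal P}
\newcommand{\HF}{\mathcal H}
\newcommand{\FF}{\mathcal F}
\newcommand{\oA}{\mathsf A}
\newcommand{\oB}{\mathsf B}
\newcommand{\oC}{\mathsf C}
\newenvironment{txteq}
 {\begin{equation}\begin{minipage}[t]{0.85\textwidth}\em}
 {\end{minipage}\end{equation}\ignorespacesafterend}

\begin{document}

\title{Connected-homogeneous digraphs of arbitrary cardinality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the connected-homogeneous digraphs of all cardinalities in terms of homogeneous structures. In the countable case this corrects Hamann's classification: one digraph of his list has to be replaced by three non-isomorphic ones, and one of his families contains digraphs that are not connected-homogeneous.
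\end{abstract}

\maketitle

\section{Introduction}

A graph or digraph is \emph{homogeneous} if all isomorphisms between its finite induced substructures are restrictions of automorphisms. It is \emph{connected-homogeneous}, or \emph{C-homogeneous}, if this is required only for connected substructures. The countable C-homogeneous graphs were determined by Gray and Macpherson~\cite{GMa}, following work of Gardiner~\cite{Ga} and Enomoto~\cite{En}.

For digraphs, the countable homogeneous ones are known from the work of Lachlan~\cite{La1,La2} and Cherlin~\cite{Ch}. Gray and M\"oller~\cite{GMo} began the study of the C-homogeneous ones. Hamann and Hundertmark~\cite{HH} treated those with more than one end, in every cardinality. Hamann treated the locally finite ones in~\cite{HaLF}, and in~\cite[Theorem~3.1]{Ha} he gave a list for all countable ones; see also~\cite{HaHab}.

In this paper we classify the C-homogeneous digraphs without any assumption on cardinality, degrees or ends (Theorem~\ref{thm_main}). The result is new even for countable digraphs, because the list in~\cite{Ha} needs two corrections. It has a single digraph $\RF_3$ consisting of three classes joined cyclically by generic bipartite graphs, whereas there are exactly three countable C-homogeneous digraphs of this kind, one of them triangle-free. It also contains all invariant quotients of a certain tree of triangles, and some of these are not C-homogeneous. We determine which have to be kept.

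Our proof does not use the results of~\cite{HaLF,Ha}. It relies on Cherlin's theorem, on two classifications of bipartite graphs, and on~\cite{HH} for the C-homogeneity of the tree-like examples. The plan of running through Cherlin's list for the out-neighbourhood of a vertex is that of~\cite{Ha}, which follows~\cite{GMa}. Other borrowed arguments are credited where they occur. The undirected tripartite graphs underlying the new examples appear in the classification of homogeneous multipartite graphs by Jenkinson, Truss and Seidel~\cite{JTS}; see also~\cite{LT}. As in~\cite{HH}, the uncountable \emph{homogeneous} structures in our list are not classified up to isomorphism. We specify them by their finite substructures.

Section~\ref{sec_basics} fixes notation. Section~\ref{sec_main} states the theorem and compares it with~\cite{Ha}, and Section~\ref{sec_overview} outlines the proof. Sections~\ref{sec_exchange} and~\ref{sec_known} provide the tools, and Sections~\ref{sec_one} and~\ref{sec_two} contain the proof.

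\section{Basics}\label{sec_basics}

A \emph{digraph} is a non-empty set with an asymmetric relation $\to$. We write $x\perp y$ if $x$ and $y$ are distinct and non-adjacent. The \emph{relation} of $x$ to $y$ is whichever of $\to$, $\leftarrow$, $\perp$ holds. Paths, cycles, distance and connectedness refer to the underlying graph. Subdigraphs other than paths and cycles are induced. The sets of successors, predecessors and neighbours of $x$ are $N^+(x)$, $N^-(x)$ and $N(x)$, and $D^\pm(x)$ is the subdigraph on $N^\pm(x)$. The set of vertices at distance $2$ from $x$ is $N_2(x)$. A set is \emph{dominated} if it lies in some $N^+(x)$. The \emph{dual} of a digraph or a statement is obtained by reversing all edges.

A \emph{$k$-arc} is a directed path of length $k$, and a \emph{hole} is an induced cycle of length at least~$4$. A \emph{transit vertex} of a path or cycle is a vertex at which one of its edges enters and another leaves. A path or cycle without transit vertices is \emph{alternating}. A triangle is either directed or \emph{transitive}. An \emph{order} is a digraph in which $\to$ is transitive.

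We write $C_m$ for the directed cycle, $C_\infty$ for the directed double ray, and $I_n$ for the edgeless digraph on $n$ vertices. The lexicographic product $H[H']$ arises from $H$ by substituting a copy of $H'$ for each vertex. A digraph is \emph{bipartite} if it has two sides, its \emph{sources} and \emph{sinks}, with all edges going from sources to sinks. Examples are the alternating cycle $AC_{2m}$, the complete bipartite digraph $K_{k,\ell}$, and $CP_k$, which is $K_{k,k}$ without a perfect matching. A bipartite digraph is \emph{generic} if for any disjoint finite subsets $U,U'$ of one side, some vertex of the other side is adjacent to all of $U$ and to none of~$U'$. For bipartite digraphs, (C-)homogeneity refers to isomorphisms that respect the sides.

\section{The main result}\label{sec_main}

In the following theorem $k,\ell,n,\lambda$ are arbitrary non-zero cardinals.

\begin{thm}\label{thm_main}
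A digraph of any cardinality is C-homogeneous if and only if it is a disjoint union of copies of one of the following:
\begin{enumerate}[\rm (i)]
\item a homogeneous digraph;
\item $H[I_n]$, where $H$ is $C_m$ with $3\le m\le\infty$ or a homogeneous digraph of type $S(3)$ or $T^\wedge$;
\item a regular tree, or $X_\lambda(T)$ for a homogeneous tournament $T\ne I_1$ and $\lambda\ge2$;
\item $DL(\Delta)$, where $\Delta$ is $AC_{2m}$ with $m\ge 2$, $K_{k,\ell}$ with $k,\ell\ge2$, $CP_k$ with $k\ge3$, or a homogeneous generic bipartite digraph;
\item $M(k,m)$ or $M'(2m)$, with $k\ge3$ and $2\le m<\infty$;
\item $Y_k$ with $k\ge3$;
\item $D(\Sigma)$ for a regular triangle-free cubic map $\Sigma$;
\item a homogeneous graded digraph of type $\RF_3^-$, $\RF_3^+$, or $\RF_m$ with $2\le m\le\infty$.
\end{enumerate}
Each type in {\rm(viii)} has exactly one countable representative.
\end{thm}

The \emph{type} of a homogeneous digraph is the countable homogeneous digraph with the same finite subdigraphs. The types are listed in Section~\ref{sec_known}.

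A tree is \emph{regular} if it has constant in-degree and constant out-degree. In the connected digraph $X_\lambda(T)$, all blocks are copies of $T$ and each vertex lies in $\lambda$ of them. In the connected digraph $DL(\Delta)$, all blocks are copies of $\Delta$ and each vertex lies in two of them, once as a source and once as a sink. The \emph{line digraph} of a digraph has its edges as vertices, with $e\to f$ if $e$ ends where $f$ starts. The digraph $M'(2m)$ is the line digraph of $DL(AC_{2m})$. To get $M(k,m)$, take the line digraph of $X_k(C_m)$, allowing $2$-cycles as blocks if $m=2$, and delete the edges $e\to f$ with $e$ and $f$ in the same block. The digraph $Y_k$ has vertex set $\ZZ_3\times k$ and edges $(i,a)\to(i+1,b)$ for $a\ne b$.

A \emph{cubic map} $\Sigma$ is a connected simple cubic graph with a cyclic order on the three edges at each vertex. It is \emph{regular} if the automorphisms preserving these orders are transitive on incident vertex--edge pairs. The vertices of $D(\Sigma)$ are the edges of $\Sigma$, with $e\to f$ if $f$ follows $e$ at a common end.

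Put $\ZZ_\infty=\ZZ$. A \emph{$\ZZ_m$-grading} of a digraph is a partition into classes $V_i$, $i\in\ZZ_m$, such that every edge goes from some $V_i$ to $V_{i+1}$. A graded digraph is \emph{homogeneous} if every isomorphism between finite subdigraphs that shifts all grades by a constant extends to an automorphism doing the same. It has \emph{type} $\RF_m$ if all finite $\ZZ_m$-graded digraphs embed in it. For $m=3$, the \emph{weight} of a triple in $V_0\times V_1\times V_2$ is the number of edges it spans. The type is $\RF_3^-$ if the finite graded digraphs that embed are those without triples of weight~$3$, and $\RF_3^+$ if they are those without triples of weight~$0$.

The classes defining $\RF_m$ and $\RF_3^-$ are closed under shifts and under amalgamation without new edges. The class defining $\RF_3^+$ arises from that of $\RF_3^-$ by interchanging edges and non-edges between consecutive classes. So Fra\"iss\'e's theorem gives the last sentence of Theorem~\ref{thm_main}. We denote the countable representatives by the same symbols. The digraph $\RF_2$ is the generic orientation of the generic bipartite graph.

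\begin{prop}\label{prop_suff}
All digraphs in Theorem~\ref{thm_main} are C-homogeneous.
\end{prop}

\begin{proof}
Taking disjoint copies preserves C-homogeneity, and (i) is trivial. For (iii)--(v), in all cardinalities, see~\cite[Theorems 4.2 and 7.6]{HH}. In the other cases let $\varphi$ be an isomorphism between finite connected subdigraphs. As all the digraphs are vertex-transitive, we may assume that its domain contains an edge.

In (ii), $H$ is C-homogeneous and its in- and out-neighbourhoods are tournaments. So two vertices of a connected subdigraph lie in the same copy of $I_n$ exactly if they are non-adjacent and have a common predecessor or successor in that subdigraph. Hence $\varphi$ induces an isomorphism between connected subdigraphs of $H$. Extend this to $H$ and lift it.

In (vi) and (viii), connectedness forces $\varphi$ to shift all grades by a constant. This settles (viii). In (vi), $\varphi$ also preserves equality and inequality of second coordinates, so it is induced by a shift and a permutation of~$k$.

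In (vii), we may assume that $\varphi$ fixes an edge. If $e$ and $f$ are edges of $D(\Sigma)$ at a vertex $v$, then $f$ is determined by $e$, by its direction at $v$, and by whether $e$ and $f$ lie in a triangle. So $\varphi$ is the identity.
\end{proof}

We now compare Theorem~\ref{thm_main} with~\cite[Theorem~3.1]{Ha}. Item (x) there defines a digraph $\RF_m$ just by asking that consecutive classes span generic bipartite digraphs. Our pairwise non-isomorphic digraphs $\RF_3$, $\RF_3^-$ and $\RF_3^+$ all have this property. If (x) is read as meaning our $\RF_m$, then the triangle-free digraph $\RF_3^-$ is missing from that list.

Nor can (x) be read as allowing every digraph with this property. Take generic bipartite digraphs from $V_0$ to $V_1$ and from $V_2$ to $V_0$, and a bijection $v\mapsto v^*$ from $V_0$ to $V_2$. For $w\in V_1$ let $w\to v^*$ if and only if $v\to w$. Every $u\in V_2$ is the end of a $2$-arc starting at $v$, and infinitely many have the same relation to $v$ as $v^*$. But only $u=v^*$ satisfies $N^-(u)=N^+(v)$, so this digraph is not C-homogeneous.

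Item (xi) there consists of the quotients of $X_2(C_3)$ by non-universal invariant equivalence relations. Let $\zeta=e^{2\pi i/3}$, and let $\Lambda$ be the triangular lattice $\ZZ[\zeta]$ with edges $z\to z+\zeta^j$. The group $\Aut(X_2(C_3))$ is the free product of $\langle t\rangle$ and $\langle s\rangle$, where $t$ rotates a triangle and the involution $s$ generates the stabiliser of one of its vertices $x_0$. Let $t$ act on $\Lambda$ by rotating the triangle $0,1,1+\zeta$ and let $s$ act as $z\mapsto\zeta\bar z$. This action is edge-transitive, as it contains the reflections in the three sides of that triangle. So the fibres of the map $gx_0\mapsto g(0)$ form an invariant equivalence relation with quotient~$\Lambda$. But $\Lambda$ is not C-homogeneous: the induced paths
\[
0\to1\leftarrow1-\zeta\to2-\zeta\qquad\text{and}\qquad 0\to1\leftarrow1-\zeta\to-2\zeta
\]
have their ends at distances $3$ and $2$. Our item (vii) replaces this family.

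\section{Overview of the proof of Theorem~\ref{thm_main}}\label{sec_overview}

By Proposition~\ref{prop_suff} and vertex-transitivity, it remains to show that the list contains every connected C-homogeneous digraph $D$ with at least one edge. We fix such a $D$ for the rest of the paper and put $G=\Aut(D)$. Pointwise stabilisers are written $G_x$, $G_{x,y}$ and so on.

Our main tool, Lemma~\ref{lem_exchange}, reduces homogeneity to a condition on three vertices. In Section~\ref{sec_one}, $D$ contains a transitive triangle, and we consider the possible types of $D^+(x)$. In Section~\ref{sec_two} it contains none. There we distinguish cases according to which orientations of a path of length $2$ can have the same pair of ends. The new digraphs appear in Lemma~\ref{lem_generic}.

\section{Exchanging vertices}\label{sec_exchange}

We use the following immediate consequences of C-homogeneity without comment. The group $G$ is transitive on vertices and on edges. The digraphs $D^+(x)$ and $D^-(x)$ are homogeneous, and we write $D^+$ and $D^-$ when $x$ is irrelevant. A finite connected subdigraph of $D$ that embeds in $D^+$ is dominated. An edge $y\to x$ splits $N^+(x)$ into
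\[
y^\to=N^+(x)\cap N^+(y),\qquad y^\leftarrow=N^+(x)\cap N^-(y),\qquad y^\perp=N^+(x)\sm N(y).
\]
Every isomorphism between finite subdigraphs of $D^+(x)$ that respects this splitting extends to an element of $G_{x,y}$. In particular, each of the three sets is empty or an orbit of $G_{x,y}$.

Let $\oA$, $\oB$ and $\oC$ be the sets of pairs $(u,v)$ with $u\perp v$ that have, respectively, a common predecessor, a common successor, and a $2$-arc from $u$ to $v$. Each is empty or an orbit of $G$.

For distinct vertices $a,a'$ let $S(a,a')$ be the set of all other vertices that have the same relation to $a$ as to $a'$. We call $a$ and $a'$ \emph{exchangeable} if $S(a,a')\cup\{a\}$ is connected. The next lemma replaces the inductions on the number of components in~\cite{Ha}.

\begin{lem}\label{lem_exchange}
\begin{enumerate}[\rm (a)]
\item If $a,a'$ are exchangeable and $B\sub S(a,a')$ is finite, then some automorphism fixes $B$ pointwise and maps $a$ to $a'$.
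\item Suppose that every $b$ with $b\perp a$ and $b\perp a'$ is adjacent to a common predecessor or a common successor of $a$ and $a'$, as is the case if $\{a,a',b\}$ is dominated. Then $a,a'$ are exchangeable.
\item If any two vertices are exchangeable, then $D$ is homogeneous. If $D$ is graded and any two vertices of equal grade are exchangeable, then $D$ is a homogeneous graded digraph.
\end{enumerate}
\end{lem}

\begin{proof}
For (a), enlarge $B$ within $S(a,a')$ until $B\cup\{a\}$ is connected. In (b), every vertex of $S(a,a')$ is within distance $2$ of $a$ in $S(a,a')\cup\{a\}$. For (c), let $\varphi$ be an isomorphism with finite domain $F$, shifting grades by a constant in the graded case. We may assume that $|F|\ge2$ and, by induction, that $\varphi$ fixes all of $F$ except one vertex $a$. Now apply (a) to $a$ and $\varphi(a)$.
\end{proof}

Call $D$ \emph{linear} if it contains a triangle and each $N(x)$ induces a disjoint union of tournaments. Then every edge lies in a unique maximal tournament, its \emph{line}, and a vertex outside a line has at most one neighbour on it.

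\begin{lem}\label{lem_linear}
Let $D$ be linear.
\begin{enumerate}[\rm (a)]
\item If $D$ has no hole, then it is a homogeneous tournament $T$ or some $X_\lambda(T)$.
\item Let $x,a$ be consecutive on a shortest hole $Z$. Then any third vertex $z$ of their line has no further neighbour on $Z$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) A shortest cycle not contained in a line would be a hole. So the blocks of $D$ are its lines, which are isomorphic homogeneous tournaments.

(b) Write $Z=xaa_2\ldots a_{n-1}$. Neither $a_2$ nor $a_{n-1}$ has two neighbours on the line. If $a_j$ were the first further neighbour of $z$, then $zaa_2\ldots a_j$ would be a shorter hole.
\end{proof}

\section{Known classifications of homogeneous structures}\label{sec_known}

The theorems below hold in every cardinality, although they are mostly stated for countable structures. Indeed, regard a structure together with its automorphism group as a two-sorted structure and pass to a countable elementary substructure. This preserves connectedness, the homogeneity conditions and all first-order properties. In particular, a homogeneous digraph has the same first-order properties as its type.

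\subsection{Bipartite graphs}

A colouring of $X\times Y$ is \emph{homogeneous} if all finite partial maps preserving sides and colours extend to automorphisms. It is \emph{generic} if at least two colours occur and every assignment of occurring colours to a finite subset of one side is realised by infinitely many elements of the other side. Our colours will be the relations $\to,\leftarrow,\perp$.

\begin{thm}[\cite{JTS}; for two colours \cite{GGK}]\label{thm_col}
A homogeneous colouring of $X\times Y$ with finitely many colours is constant, or has exactly two colours one of which forms a perfect matching, or is generic.\qed
\end{thm}

\begin{thm}[{\cite[Theorem 6.4]{HH}}]\label{thm_bip}
A connected C-homogeneous bipartite digraph with all degrees at least $2$ is a tree or one of the digraphs $\Delta$ in Theorem~\ref{thm_main}\,{\rm(iv)}.\qed
\end{thm}

If any two sinks of such a digraph have a common predecessor, then it is therefore complete, $CP_k$ or generic, and any two sources have a common successor.

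\subsection{Homogeneous digraphs}

\begin{thm}[\cite{Ch,La1,La2}]\label{thm_cherlin}
The countable homogeneous tournaments are $I_1$, $C_3$, $\QQ$, $S(2)$ and the generic tournament $T^\infty$. The countable homogeneous digraphs are:
\begin{enumerate}[\rm (i)]
\item $I_n[T]$ and $T[I_n]$ for one of these tournaments $T$ and $n\le\omega$;
\item $T^\wedge$ for $T\in\{I_1,C_3,\QQ,T^\infty\}$;
\item the generic $n$-partite digraphs, $2\le n\le\omega$, and the semi-generic digraph;
\item $S(3)$, the generic order $\PF$, and $\PF(3)$;
\item the generic $I_n$-free digraphs, $3\le n<\omega$, and the generic $\HF$-free digraphs for sets $\HF$ of finite tournaments with at least three vertices.\qed
\end{enumerate}
\end{thm}

Here ``generic'' means the Fra\"iss\'e limit of the class in question. In (iii) these classes consist of the orientations of complete multipartite graphs with at most $n$ parts. For the semi-generic digraph the number of parts is arbitrary, but any two vertices of one part must send an even number of edges to any two of another. To form $T^\wedge$, add to $T$ a vertex dominating it, replace each vertex $v$ by two non-adjacent vertices $v,v^\circ$, and replace each edge $u\to v$ by $u\to v\to u^\circ\to v^\circ\to u$. For $j=2,3$, the digraph $S(j)$ lives on a countable dense subset of the circle with no two points at angle $2\pi/j$, and $u\to v$ if the angle from $u$ to $v$ lies in $(0,2\pi/j)$. The digraph $\PF(3)$ arises from $\PF$ by splitting it into three dense classes, permuting cyclically the three relations between different classes, and adding one vertex; see~\cite{Ch}.

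Both $S(3)$ and $\PF(3)$ contain the digraph
\[
W:\qquad v_3\to v_2\to v_1\to v_0,\quad v_3\to v_1,\quad v_2\to v_0,\quad v_3\perp v_0 .
\]
In $S(3)$ take four points at successive angles $\pi/4$. In $\PF(3)$ take a chain of four elements of $\PF$ that alternates between two classes.

The in- and out-neighbourhoods of a vertex in these digraphs are as follows.
\begin{center}
\begin{tabular}{ll}
digraph & neighbourhoods\\\hline
$C_3$;\quad $\QQ$, $S(2)$, $S(3)$;\quad $T^\infty$ & $I_1$;\quad $\QQ$;\quad $T^\infty$\\
$I_n[T]$;\quad $T[I_n]$ & $T'$;\quad $T'[I_n]$, with $T'$ the one of $T$\\
$T^\wedge$ & $T$\\
generic $n$-partite & generic $(n-1)$-partite ($I_\omega$ if $n=2$)\\
$\PF$, $\PF(3)$ & $\PF$\\
semi-generic, generic $I_n$-free & the digraph itself\\
generic $\HF$-free & $I_\omega$ or generic $\HF'$-free for some $\HF'$
\end{tabular}
\end{center}
The table links $D^+$ with $D^-$. The in-neighbourhoods in $D^+$ and the out-neighbourhoods in $D^-$ are both isomorphic to $N^+(u)\cap N^-(v)$ for an edge $u\to v$.

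\section{The case: $D^+$ contains an edge}\label{sec_one}

In this section $D$ contains a transitive triangle. So $D^+$ and $D^-$ both contain edges, and the ends of every edge have a common successor, a common predecessor and a $2$-arc between them. Our goal, Theorem~\ref{thm_one}, is self-dual. Therefore, once a type has been treated as $D^+$ in one of Sections~\ref{sub_free}--\ref{sub_partite}, we assume from then on that neither $D^+$ nor $D^-$ has this type.

\subsection{\boldmath Tournaments as $D^+$ and $D^-$}

\begin{lem}\label{lem_local}
If $D^+$ and $D^-$ are tournaments, then $D$ is homogeneous.
\end{lem}

\begin{proof}
All induced paths are directed. We may assume that $D$ is not a tournament, so $x^\perp\ne\emptyset$ for an edge $x\to y$. Every $u\in x^\to$ is a predecessor of every $z\in x^\perp$, as otherwise $x,z\in N^-(u)$.

Suppose first that every edge is the first edge of exactly one induced $2$-arc and the last edge of exactly one. If $x\to y\to z$ is induced and $y'\in x^\to$, then $x\to y'\to z$ is induced too. As $D^+(x)$ is a tournament, $z$ depends only on $x$, and $N^+(x)\sub N^-(z)$. Given $w\to x$, let $y$ be a common successor of $w$ and $x$. The $2$-arc $w\to y\to z$ is not induced, and $w\to z$ is impossible, so $z\to w$. Hence $N(x)\sub N(z)$ and $N_2(x)=\{z\}$. Dually $N(z)\sub N(x)$. So $z$ is the only vertex not adjacent to $x$, and Lemma~\ref{lem_exchange}\,(b) holds vacuously.

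By duality we may now assume that $x^\perp$ contains an edge $z\to z'$. As in~\cite{Ha}, take $u\in x^\to$ and an automorphism that fixes $y,z'$ and maps $u$ to $z$. The image $x'$ of $x$ satisfies $x'\to y$, $x'\to z$ and $x'\perp z'$. So $x'$ is adjacent to $x$, and $x\to x'$ because $x\perp z$. Thus $x\to x'\to z\to z'$ is induced, and therefore
\begin{txteq}\label{eq_3arc}
the ends of every induced $3$-arc form a pair in $\oC$.
\end{txteq}
In particular, every non-adjacent pair lies in $\oC$ in at least one order.

Suppose that $\{a,b,c\}$ is independent. Then it has no common neighbour. If $a\to z\to b$ and $a\to t\to c$, then $z$ and $t$ are adjacent, say $z\to t$, and so $t$ is adjacent to $b$ as well. This is impossible, so $\oC$ induces a directed triangle on $\{a,b,c\}$. Say $c\to t\to a\to z\to b$ and $(c,b)\notin\oC$. Since $z\perp c$, we do not have $z\to t$. So there is a $2$-arc $t\to s\to b$, either with $s=z$ or by~\eqref{eq_3arc}. Since $s\to c$ is impossible, either $c\to s$ or $c\to t\to s\to b$ is induced. In both cases $(c,b)\in\oC$, a contradiction.

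It remains to check Lemma~\ref{lem_exchange}\,(b) for $a\to a'$. If $b\to z\to a'$, then $z\to a$ and we are done. Dually we are done if $(a,b)\in\oC$. Otherwise there is a $2$-arc $b\to z\to a$. As $a'\to z$ is impossible, either $z\to a'$ or~\eqref{eq_3arc} applies, so $(b,a')\in\oC$ after all.
\end{proof}

\subsection{\boldmath Generic $I_n$-free and $\HF$-free digraphs as $D^+$}\label{sub_free}

\begin{prop}
If the type of $D^+$ is generic $I_n$-free or generic $\HF$-free, then $D$ is homogeneous.
\end{prop}

\begin{proof}
All paths with at most four vertices embed in $D^+$. So $D$ has diameter $2$ and any two non-adjacent vertices have a common predecessor. We check Lemma~\ref{lem_exchange}\,(b) for a triple $a,a',b$. Let $x$ be a common predecessor of $a$ and $b$.

Let $D^+$ be $I_n$-free. If $a,a'$ are adjacent, then $\{a,a',b,x\}$ is connected and $I_3$-free, hence dominated. So every set of three vertices spanning an edge is dominated. If $a\perp a'$, let $q$ dominate $\{a,a',x\}$. In $D^+(q)$ these three vertices have $n-1$ independent common successors. These lie in $N^+(x)$ together with $b$, so one of them is adjacent to $b$.

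Now let $D^+$ be $\HF$-free. Every finite connected triangle-free subdigraph of $D$ is dominated. Suppose that $a\to a'$ and $\{a,a',b\}$ is not dominated. Then no induced path contains this triple, and so $a'\to x$. The set $N=\{v\in N^+(x):v\perp a\}$ is connected, contains $b$, and contains a neighbour of each neighbour of $a$ in $D^+(x)$. The vertex $a'$ has no neighbour in $N$, since a shortest path in $N$ from $b$ to such a neighbour, followed by $a',a$, would be induced. Each neighbour $t$ of $a$ in $D^+(x)$ is adjacent to $a'$, since otherwise a shortest path from $b$ to $t$ in $N\cup\{t\}$, followed by $a,a'$, would be induced. So $N(a')\cap N^+(x)$ is the closed neighbourhood of $a$ in $D^+(x)$. This set determines $a$, so $G_{x,a'}$ fixes $a$. Hence $(a')^\leftarrow=\{a\}$, and the neighbours of $a$ in $D^+(x)$ form the single orbit $(a')^\to$. This is impossible, as they include both successors and predecessors of $a$.

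Finally let $a\perp a'$, and let $z$ be a common predecessor of $a,a'$. We may assume $z\perp b$. By the previous paragraph some $q$ dominates $\{z,a,b\}$. Choose $v\in N^+(q)$ adjacent to $a$ and $b$ with $v\perp z$. Then $\{a,a',b,z,v\}$ is connected and triangle-free, hence dominated.
\end{proof}

\subsection{\boldmath The digraphs $I_n[T]$ as $D^+$}

\begin{prop}
If $D^+$ is disconnected, then $D\cong X_\lambda(T)$ for a homogeneous tournament $T$.
\end{prop}

\begin{proof}
The components of $D^+$ are tournaments. For an edge $y\to x$, the set $y^\to$ is a non-empty tournament, so it lies in one component $K(y)$ of $D^+(x)$. Each of the orbits $y^\leftarrow$ and $y^\perp$ lies inside $K(y)$ or outside it.

Suppose that $z\in y^\leftarrow$ lies outside. If $z$ has a successor $z'\in y^\leftarrow$, then for the edge $x\to z$ the vertices $z'\in x^\to$ and $y\in x^\leftarrow$ are adjacent, contrary to edge-transitivity. So $y^\leftarrow$ is independent, and the other vertices of the component of $z$ lie in $y^\perp$. Some element of $G_{x,y}$ maps a successor of $z$ in this component to a predecessor. It fixes the component and hence $z$, which is absurd. Therefore $y^\perp$ is the complement of $K(y)$.

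If $y\to y'$ in $D^-(x)$, then $y'$ lies in the component of $x$ in $D^+(y)$. So it is adjacent to the vertices of $y^\to$, and $K(y')=K(y)$. As $K$ is not constant, the homogeneity of $D^-(x)$ under $G_x$ gives $K(y)\ne K(y')$ whenever $y\perp y'$. Hence $D$ is linear.

Suppose that $Z=xaa_2\ldots$ is a shortest hole. On the line of $x$ and $a$ choose further vertices $z,z'$ with the same relation to $x$ and different relations to $a$. By Lemma~\ref{lem_linear}\,(b), some automorphism fixes $Z-a$ pointwise and maps $z$ to $z'$. It preserves the line, so it fixes $a$, the only neighbour of $a_2$ on it. This is a contradiction, and Lemma~\ref{lem_linear}\,(a) applies.
\end{proof}

\subsection{\boldmath The digraphs $T[I_n]$ as $D^+$}

\begin{prop}
If $D^+\cong T[I_n]$ for a tournament $T$ and $n\ge2$, then $D\cong H[I_n]$, where $H$ is homogeneous and is a tournament or has type $S(3)$ or $T^\wedge$.
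\end{prop}

\begin{proof}
Fix a vertex $a$. For $x\in N^-(a)$ let $P_x=\{a'\in N^+(x):a'\perp a\}$. Let $y\to x$ be an edge of $D^-(a)$. Then $P_y\sub P_x$, because $x$ has the same relation to non-adjacent vertices of $D^+(y)$. We claim that $P_y=P_x$. If $D^-$ is not an order, then by homogeneity each of its edges lies on a directed cycle, and the claim follows. If $D^-$ is an order, then $D$ contains a transitive tournament on four vertices. So the orbit $y^\to$ contains an edge, and $a$ has a successor $u$ in it. For $a'\in P_x$ we have $a'\to u$, so the $2$-arc $y\to x\to a'$ lies in the order $D^-(u)$ and $a'\in P_y$.

Since $D^-$ is connected, $P_x$ does not depend on $x$. So the vertices of a pair $(a,a')\in\oA$ have the same predecessors. If $a\to w$, then a common predecessor of $a$ and $w$ also dominates $a'$, so $a'\to w$. Thus $\oA=\oB$, and this set consists of the pairs with equal in- and out-neighbourhoods. Identifying such vertices gives $D\cong H[I_n]$, where $H$ is connected and C-homogeneous, contains a transitive triangle, and has tournaments as neighbourhoods. Now apply Lemma~\ref{lem_local} and Theorem~\ref{thm_cherlin}.
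\end{proof}

\subsection{\boldmath The digraphs $S(3)$ and $\PF(3)$ as $D^+$}

\begin{prop}
The type of $D^+$ is neither $S(3)$ nor $\PF(3)$.
\end{prop}

\begin{proof}
Otherwise the out-neighbourhoods in $D^-$ have type $\QQ$ or $\PF$, and by the table so do its in-neighbourhoods. So the common predecessors of the ends of an edge form an order. For $y\to x$, the set $y^\to$ also has type $\QQ$ or $\PF$. Extend an edge $v_1\to v_0$ in it to a copy of $W$ in $D^+(x)$. The $2$-arc $y\to x\to v_2$ consists of common predecessors of $v_1,v_0$, so $v_2\in y^\to$. In the same way $v_3\in y^\to$. But $W$ is not an order.
\end{proof}

\subsection{\boldmath The generic order as $D^+$}

\begin{prop}
If $D^+$ has type $\PF$, then $D$ is homogeneous.
\end{prop}

\begin{proof}
By the table, $D^-$ has type $\PF$ too. So every finite connected order in $D$ is dominated, and a finite order is dominated if and only if its vertices have a common successor.

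For an edge $y\to x$, the set $y^\to$ has type $\PF$. It is closed under taking predecessors in $D^+(x)$: if $v\to u\in y^\to$, then $y\to x\to v$ lies in the order $D^-(u)$. Call $(s,m)\in y^\to\times y^\perp$ a \emph{split pair} if $s\perp m$. We claim:
\begin{txteq}\label{eq_split}
if a split pair exists, then $\{s,i,m\}$ is dominated for every induced path $s\leftarrow y\to i\to m$.
\end{txteq}
It suffices to exhibit one such path. Given a split pair $(s,m)$, choose $s'\in y^\to$ with $s'\perp s$, and in $D^+(x)$ a common predecessor $i$ of $s'$ and $m$ with $i\perp s$. Then $i\in y^\to$, and $x$ dominates $\{s,i,m\}$.

\emph{Step 1: non-adjacent pairs are dominated.} Clearly $\oA=\oB$. Suppose that $\emptyset\ne\oC\ne\oA$. Then every vertex of $y^\leftarrow$ is adjacent to every vertex of $y^\to$. A vertex of $D^+(x)$ non-adjacent to some vertex of $y^\to$ and to some vertex of $y^\perp$ therefore forms a split pair with one of them. So the conclusion of~\eqref{eq_split} holds, and by duality so does its dual. Take a split pair $(s,m)$, a successor $s'\in y^\to$ of $s$, and in $D^+(x)$ a common successor $v$ of $s,m$ with $v\perp s'$. Then $v\in y^\perp$, so $m\to v\leftarrow s\leftarrow y$ is induced. By the dual of~\eqref{eq_split}, the pair $(y,m)\in\oC$ lies in $\oB$, a contradiction.

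Thus all pairs at distance $2$ lie in $\oA=\oB$. A shortest path of length $3$ could be made alternating by replacing its second vertex, and would then be dominated. So $D$ has diameter $2$.

\emph{Step 2: if $a\to a'$, $b\perp a$ and $b\perp a'$, then $\{a,a',b\}$ is dominated.} Suppose not, and let $X$ be the set of common predecessors of $a'$ and $b$. For $x\in X$ we have $a\to x$, since otherwise $\{a,a',b,x\}$ is a connected order. So $(a',b)$ is a split pair for the edge $a\to x$, and the conclusion of~\eqref{eq_split} holds. Our assumption is self-dual, so the dual conclusion holds too. Consequently every common predecessor $p$ of $a,b$ satisfies $a'\to p$, and every common successor $v$ of $a',b$ satisfies $v\to a$.

All split pairs, together with their edges, are equivalent under $G$. So no split pair has a common successor in $y^\perp$. It follows that $y^\perp$ is independent. Indeed, given $m\to m'$ in $y^\perp$, take a split pair $(s,m)$ and in $D^+(x)$ a common predecessor $i$ of $s,m'$ with $i\perp m$. Then $(i,m)$ is a split pair with common successor $m'$.

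Now let $p$ be a common predecessor of $a,b$ and let $x\in X$. If $p\to x$, then $D^+(p)$ contains the induced $2$-arc $a\to x\to b$. If $x\to p$, then $D^+(x)$ contains the induced $2$-arc $a'\to p\to b$. So $X\sub p^\perp$ with respect to the edge $p\to a$. But $X$ contains an edge, because $a',b$ have a common predecessor in $D^+(x)$. This is a contradiction.

\emph{Step 3.} By Step 2, adjacent vertices are exchangeable. It remains to check Lemma~\ref{lem_exchange}\,(b) for an independent triple $a,a',b$. Let $z$ be a common predecessor of $a,a'$; we may assume $z\perp b$. Let $q$ dominate $\{z,a,b\}$, and choose in $D^+(q)$ a successor $c$ of $z$ with $c\perp a$ and $c\perp b$. It suffices to show that $c$ and $a'$ lie in one orbit of $G_{a,b}$, for then $\{a,a',b\}$ is dominated. This is true if they are equal or adjacent. Otherwise choose in $D^+(z)$ a common predecessor $t$ of $c,a'$ with $t\perp a$. If $t\perp b$, exchange $c$ with $t$ and $t$ with $a'$. If not, then $\{z,a,b,t,c\}$ is connected and we may map $c$ to $a'$ while fixing the rest.
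\end{proof}

\subsection{\boldmath The digraphs $T^\wedge$ as $D^+$}

\begin{prop}
The type of $D^+$ is not $T^\wedge$.
\end{prop}

\begin{proof}
Suppose it is. The out-neighbourhoods in $D^-$ are tournaments, so of the remaining types $D^-$ is a tournament or some $(T')^\wedge$. Hence every vertex of $D^+$ or $D^-$ has at most one non-neighbour there. Let $y\to x$. The involution $v\mapsto v^\circ$ of $D^+(x)$ commutes with $G_{x,y}$ and so permutes its orbits. It moves $y^\to$, which is a tournament of type $T$. Also $y^\perp\ne\emptyset$, as $D^+$ contains an induced $2$-arc.

Suppose that $y^\perp$ is preserved. Given $u\in y^\to$, every pair $\{v,v^\circ\}\sub y^\perp$ contains a non-neighbour of $y$ in $D^-(u)$. So $y^\perp$ is a single such pair. The sets $y^\to\cap N^+(v)$ and $y^\to\cap N^+(v^\circ)$ partition $y^\to$ and are permuted transitively by $G_{x,y}$. As this group is transitive on the edges of $y^\to$, both sets are singletons. But $T$ cannot have exactly two vertices.

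So $y^\to$ and $y^\perp$ are interchanged and $y^\leftarrow$ is preserved. Suppose $w\in y^\leftarrow$. Each vertex of $y^\perp$ is a non-neighbour of $y$ in $D^+(w)$ or in $D^+(w^\circ)$. Hence $|T|\le2$, so $T=I_1$ and $D^+\cong C_4$. Then $G_{x,y}$ fixes a vertex of $D^+(x)$ and thus all of them, although $\{w,w^\circ\}$ is an orbit. Therefore $y^\leftarrow=\emptyset$, which gives $2|T|=2|T|+2$. So $T$ is infinite, and any $u\in y^\to$ has infinitely many successors $v\in y^\to$. The corresponding vertices $v^\circ$ are all non-neighbours of $y$ in $D^-(u)$, a contradiction.
\end{proof}

\subsection{\boldmath Generic partite and semi-generic digraphs as $D^+$}\label{sub_partite}

\begin{prop}
If the type of $D^+$ is generic $n$-partite or semi-generic, then $D$ is homogeneous.
\end{prop}

\begin{proof}
By the table, $D^-$ is not a tournament, so it also has one of these types. Let $y\to x$; then $y^\perp\neq\emptyset$. Since $D^-(u)$ and $D^+(u)$ are complete multipartite, we have the following.
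\begin{txteq}\label{eq_part}
Let $q\in y^\perp$ and $r\in N^+(x)$ be distinct. If they have a common successor $u\in y^\to$ or a common predecessor $u\in y^\leftarrow$, then $r\in y^\perp$ if and only if $r\perp q$.
\end{txteq}

We show that $y^\perp$ is a part of $D^+(x)$. Suppose that it meets two parts $P,P'$. If there were only two parts, then the independent orbit $y^\to$ would make both invariant under $G_{x,y}$. So there are at least three. Then $D^+$ contains the configuration with independent $y,q,q'$ and with $y\to x$, $q\to u\to q'$, $\{q,q',u\}\sub N^+(x)$, for either direction of the edge between $y$ and $u$. By C-homogeneity, every $u\in y^\to\cup y^\leftarrow$ outside $P$ therefore has a predecessor and a successor in $P\cap y^\perp$, and likewise for $P'$.

If $P\sub y^\perp$, then also $P'\sub y^\perp$, and any $u\in y^\to$ contradicts~\eqref{eq_part}. Otherwise, since $y^\perp$ is an orbit, there are $r\in P$ and $r'\in P'$ both in $y^\to$ or both in $y^\leftarrow$. Say $r\to r'$. Then~\eqref{eq_part} fails for $u=r'$ in the first case and for $u=r$ in the second.

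So $y^\perp$ lies in one part $P$, which is invariant under $G_{x,y}$. If there is some $r\in P\sm y^\perp$, then $N^+(x)\sm P$ equals $y^\to$ or $y^\leftarrow$. But $r$ and any $q\in y^\perp$ have both a common successor and a common predecessor there, contrary to~\eqref{eq_part}. Hence $y^\perp=P$.

Together with its dual, this shows that every $N(x)$ is complete multipartite. All paths of length $2$ embed in $D^+$, so vertices $a,a'$ at distance $2$ have a common predecessor $x$, and a common neighbour $c$ in $D^+(x)$. Every neighbour $w$ of $a$ is adjacent to $x$ or $c$, as $N(a)$ is complete multipartite. Looking at $N(x)$ or $N(c)$, we see that $w$ is adjacent to $a'$. So $D$ has diameter $2$, and non-adjacent vertices have the same neighbours and a common predecessor. Lemma~\ref{lem_exchange} applies.
\end{proof}

\subsection{A first result}

If none of the types above occurs, then $D^+$ and $D^-$ are tournaments and Lemma~\ref{lem_local} applies. Since $T[I_n]$ is homogeneous for every homogeneous tournament $T$, we have proved:

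\begin{thm}\label{thm_one}
If $D$ contains a transitive triangle, then it occurs in {\rm(i)}, {\rm(ii)} or {\rm(iii)} of Theorem~\ref{thm_main}.\qed
\end{thm}

\section{The case: $D^+$ and $D^-$ are edgeless}\label{sec_two}

Now $D$ has no transitive triangle. Let $d^+$ and $d^-$ be its out- and in-degree. If one of them is $1$, then $D$ has at most one cycle, so it is a regular tree or a directed cycle. We therefore assume $d^+,d^-\ge2$, so that $\oA$ and $\oB$ are non-empty.

The \emph{link} of $x$ is the bipartite digraph from $N^+(x)$ to $N^-(x)$. By Theorem~\ref{thm_col} it is edgeless, complete, a perfect matching, $CP_k$ with $k\ge3$, or generic.

A \emph{bypass} is a $3$-arc $x\to y\to z\to w$ together with an edge $x\to w$. It is automatically induced, with $(x,z)\in\oB\cap\oC$ and $(y,w)\in\oA\cap\oC$. Conversely, a pair in $\oC\cap(\oA\cup\oB)$ gives a bypass. Hence:
\begin{txteq}\label{eq_bypass}
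$D$ has a bypass if and only if $\oC$ meets $\oA\cup\oB$. In that case $\oA=\oB=\oC$ is the set of all pairs at distance $2$.
\end{txteq}

\subsection{Perfect matchings as links}

\begin{prop}
If the link is a perfect matching, then $D$ is some $X_d(C_3)$ or some $D(\Sigma)$.
\end{prop}

\begin{proof}
Here $D$ is linear, its lines are directed triangles, and each vertex lies in $d=d^+=d^-$ of them. The \emph{apex} of an edge is the third vertex of its triangle. If $d=2$, take the triangles as vertices and the vertices of $D$ as edges of a graph $\Sigma$. It is cubic, and it is simple and triangle-free because each edge of $D$ lies in only one triangle. The triangles give cyclic orders, edge-transitivity makes the map regular, and $D=D(\Sigma)$.

Let $d\ge3$. By Lemma~\ref{lem_linear} it suffices to derive a contradiction from a shortest hole $Z=xaa_2\ldots a_{n-1}$. Let $z$ be the apex of $xa$. Let $\{x,a',z'\}$ be a triangle meeting $Z$ only in $x$, where $z'$ has the same relation to $x$ as $z$. If $z'$ has no neighbour on $Z-x$, then some automorphism fixes $Z-a$ pointwise and maps $z$ to $z'$, so $a'$ is adjacent to $a_2$. Thus $a'$ or $z'$ has a neighbour among $a_2,\ldots,a_{n-2}$. Its first and last such neighbours $a_i$ and $a_j$ give holes of lengths $i+2$ and $n-j+2$, so $n=4$. Call two vertices \emph{opposite} if they are non-adjacent and lie on a hole of length $4$. We have shown:
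\begin{txteq}\label{eq_opp}
if $x$ and $w$ are opposite, then $w$ has exactly one neighbour in each triangle at $x$.
\end{txteq}

Suppose that all holes of length $4$ are alternating, and take one with sources $x,w$ and sinks $a,b$. Let $y_a,y_b$ be the apices of $wa,wb$, and let $b\to y\to y'\to b$ be a third triangle at $b$. Then $y\perp a$, so $y'\to a$ by~\eqref{eq_opp}. Hence $y\perp y_a$, as otherwise $ay_ayy'$ would be a non-alternating hole. So some automorphism fixes $y_a,a,x,b$ and maps $y_b$ to $y$. But it fixes the apex $w$ of $ay_a$ and hence the apex $y_b$ of $wb$, a contradiction.

Thus the pairs in $\oC$ are opposite. An opposite pair $x,w$ has $d\ge3$ common neighbours, two of which have the same relation to $x$. So the pairs in $\oA$ or those in $\oB$ are opposite. A hole of length $4$ through such a pair is alternating, is a bypass, or consists of two $2$-arcs with the same first and last vertex. In each case the pairs in both $\oA$ and $\oB$ are opposite. So~\eqref{eq_opp} applies to all $w\in N_2(x)$.

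Fix $x$. For $w\in N_2(x)$ let $f(w)$ be the set of triangles at $x$ in which the neighbour of $w$ is a successor of $x$, and let $\FF$ be the family of all these sets. If $b\in N(x)\cap N(w)$ and $w'$ is the apex of $bw$, then $f(w)$ and $f(w')$ agree at the triangle of $b$ and differ at all others. Applying this twice shows that $\FF$ is closed under changes at any two triangles.

Fix $b\in N(x)$, let $X$ be the set of the other $d-1$ triangles at $x$, and let $\FF_b=\{f(w)\cap X: w\in N_2(x)\cap N(b)\}$. This family is closed under changes at two elements of $X$. Apply Theorem~\ref{thm_col} to the successors of $x$ and the successors of $b$ outside the triangle of $xb$. The predecessors of $b$ contribute the complementary sets. So $\FF_b$ is $\{\emptyset,X\}$, or consists of the singletons and their complements, or has the property that $X$ is infinite and distinct members differ infinitely. Hence either $d=3$, or $d=5$ and all members of $\FF_b$ are odd. The latter cannot hold for both neighbours $b$ of $x$ in one triangle, as a change at this triangle and at one element of $X$ shows.

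So $d=3$. All members of $\FF_b$, and hence all members of $\FF$, have the same parity. By duality we may assume that $\FF$ consists of $\emptyset$ and the sets of size $2$. For $b\to x$, the neighbours $w\in N_2(x)$ of $b$ with $|f(w)|=2$ are all successors or all predecessors of $b$. Every $w$ with $|f(w)|=2$ is adjacent to some such $b$, so these vertices form one orbit of $G_x$. For $x\to b$, this orbit contains both successors and predecessors of $b$. Hence $\oB=\oC$, and $N_2(x)$ is a single orbit by~\eqref{eq_bypass}. This contradicts $\emptyset\in\FF$.
\end{proof}

From now on we assume that the link is not a perfect matching.

\subsection{\boldmath The case $\oA=\oB=\oC$}

\begin{prop}
If $D$ has a bypass, then it is homogeneous or a homogeneous graded digraph of type $\RF_2$.
\end{prop}

\begin{proof}
By~\eqref{eq_bypass}, every $w\in N_2(x)$ has a predecessor and a successor in each of $N^+(x)$ and $N^-(x)$. If $x\to y\to w$, then the neighbours of $w$ in $N^-(x)$ are not successors of $y$. So the link is edgeless or generic. We claim:
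\begin{txteq}\label{eq_inf}
for $w\in N^-(x)\cup N_2(x)$, the set $N^+(x)\sm N(w)$ is empty or infinite.
\end{txteq}
For a generic link this is clear if $w\to x$. If $w\in N_2(x)$ and $w\to u\to x$, then the infinitely many predecessors of $u$ in $N^+(x)$ are not adjacent to $w$.

Let the link be edgeless, let $w\in N_2(x)$ and let $y\in N^-(x)\cap N(w)$. Let $Y$ be the one of $N^+(y)\sm\{x\}$ and $N^-(y)$ that contains $w$. The colouring of $N^+(x)\times Y$ is homogeneous and not constant. We show that it is generic, which gives $d^+\ge\omega$ and~\eqref{eq_inf}. Otherwise some $s\in N^+(x)$ is the only vertex there with its relation to $w$, and so we have a perfect matching for every choice of $y$. Then $G_{x,y,s}$ fixes $w$ and is transitive on $N^-(x)\sm\{y\}$, so all vertices of this set have the same relation to $w$. As $y$ can be a predecessor or a successor of $w$, we get $d^-=2$. The two matchings now give $d^+=d^-=2$ and $d^+=d^+-1$, which is absurd.

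Suppose that $D$ has diameter $2$. If $a\perp a'$, let $z$ be a common predecessor. Every other vertex is adjacent to $z$ or to a vertex of $N^+(z)\sub S(a,a')\cup\{a,a'\}$, so $a,a'$ are exchangeable. Next, every finite independent set $F$ is dominated. Indeed, let $z$ dominate $F\sm\{a\}\neq\emptyset$ but not $a$. By~\eqref{eq_inf} we may exchange $a$ with a non-neighbour in $N^+(z)\sm F$. So isomorphisms between finite independent sets extend. For any other finite isomorphism $\varphi$, argue as in Lemma~\ref{lem_exchange}\,(c), choosing $a$ with a neighbour in the domain. Then $a$ and $\varphi(a)$ are equal or non-adjacent. Hence $D$ is homogeneous.

Now let the diameter be at least $3$; this part follows~\cite{Ha}. By replacing its inner vertices in turn, we can give a shortest path of length $3$ any orientation. So the ends of every induced path of length $3$ have distance $3$. In particular the link is not generic, and all three colours occur in $N^+(x)\times Y$. So every finite connected subdigraph without odd cycles embeds in $N^+(x)\cup Y$ with either side in $N^+(x)$, and each of its sides is dominated. An odd hole would contain two vertices joined by an induced path of length $3$ and by one of even length, which is now impossible. Hence $D$ is $\ZZ_2$-graded, embeds all finite $\ZZ_2$-graded digraphs, and has all finite subsets of a class dominated. Two vertices $a,a'$ of one class are exchangeable: $\{a,a',b\}$ is dominated for each $b$ in this class, and each vertex of the other class has a neighbour other than $a,a'$. Lemma~\ref{lem_exchange}\,(c) completes the proof.
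\end{proof}

\subsection{\boldmath The case $\oA=\oB\ne\oC$}

Here $\oA=\oB$ and there is no bypass.

\begin{lem}\label{lem_graded}
For some $3\le m\le\infty$, the digraph $D$ has a $\ZZ_m$-grading such that $\oA$ is the set of pairs of distinct vertices of equal grade.
\end{lem}

\begin{proof}
We show that $\oA$ together with equality is an equivalence relation. This is clear if the vertices of each pair in $\oA=\oB$ have the same successors, as they do if the link is complete. Otherwise there is an induced path
\begin{equation}\label{eq_path}
a\to w\leftarrow a'\to w'\leftarrow a''
\end{equation}
with $a,a',a''\in N^+(x)$. Indeed, a link that is generic or $CP_k$ contains one. If the link is edgeless, choose $a,a''\in N^+(x)$ and $w\in N^+(a)\sm N^+(a'')$. Since $\oA=\oB$ and all $2$-arcs are induced, there is a second $2$-arc $x\to a'\to w$. Let $w'$ be the image of $w$ under an automorphism that fixes $x,a'$ and interchanges $a,a''$. The resulting path is induced, as there are no triangles or bypasses.

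So the ends of every induced path~\eqref{eq_path} form a pair in $\oB$. Now let $(a,a'),(a',a'')\in\oB$ with $a\ne a''$, witnessed by $w,w'$, and suppose $(a,a'')\notin\oB$. Then~\eqref{eq_path} is a path that is not induced. As there is no bypass, its only chord joins its ends, say $a\to a''$. Map the induced path $awa'w'$ onto $a''w'a'w$. The image $v$ of $a''$ satisfies $a\to a''\to v\to w$, which is a bypass, a contradiction.

The equivalence classes are independent. Since $\oA=\oB$, the successors of a class lie in one class, and so do its predecessors. This gives the grading, and $m\ne2$ because $\oC\ne\oA$.
\end{proof}

By Theorem~\ref{thm_bip}, the subdigraph $\Delta$ on $V_0\cup V_1$ is complete, $CP_k$ with $k\ge3$, or generic. In the first case $D\cong C_m[I_n]$. In the second, let $\sigma$ map each vertex to its non-neighbour in the next class. It commutes with $G$. For $m\ge4$ all $2$-arcs are induced, but some $2$-arcs from $x$ end in $\sigma^2x$ and some do not. So $m=3$. As $G_x$ is transitive on the rest of the class of $x$, we get $\sigma^3x=x$, and $D\cong Y_k$.

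In the remaining case, the amalgamation argument for $m=3$ is modelled on the treatment of tripartite graphs in~\cite{JTS,LT}.

\begin{lem}\label{lem_generic}
If $\Delta$ is generic, then $D$ is a homogeneous graded digraph of type $\RF_m$, $\RF_3^-$ or $\RF_3^+$.
\end{lem}

\begin{proof}
We first show that distinct $a,a'\in V_0$ are exchangeable. Put $S=S(a,a')$. Any three vertices of $V_0$ have a common successor, and each vertex of $V_{\pm1}$ has infinitely many neighbours in $V_0$. So the component of $a$ in $S\cup\{a\}$ contains $S\cap(V_{-1}\cup V_0\cup V_1)$. This suffices if $m=3$. For $m\ge4$ all other classes lie in $S$, and by duality it is enough to show that every $w\in V_2$ has a predecessor in $S$.

No $c\in V_0$ dominates $N^-(w)$. Otherwise every $c\in V_0$ with a successor in $N^-(w)$ would do so by C-homogeneity, contrary to genericity. So if $N^-(w)\cap S=\emptyset$, there are $z,z'\in N^-(w)$ with $a\to z$ and $a'\to z'$. Take a third vertex $z''\in N^-(w)$. Choose $c\in V_0\sm\{a,a'\}$ with $c\perp z$ and $c\to z'$ that has the same relation to $z''$ as $a$. Some automorphism fixes $w,z,z',a$ and maps $a'$ to $c$. So $N^-(w)\cap S(a,c)=\emptyset$, although this set contains $z''$. Thus $D$ is a homogeneous graded digraph by Lemma~\ref{lem_exchange}.

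Let $m\ge4$. Then $V_{-1}\cup V_1$ is independent, and a vertex of $V_0$ has infinitely many neighbours and non-neighbours in each of $V_{-1}$ and $V_1$. By homogeneity, any prescribed adjacencies to a finite subset of $V_{-1}\cup V_1$ are realised in $V_0$. They are realised infinitely often, since the subset may be enlarged. So $D$ has type $\RF_m$.

Let $m=3$. We claim:
\begin{txteq}\label{eq_diff}
for $w\in V_1$ and $u\in V_2$, the set $N^+(u)$ differs infinitely from both $N^-(w)$ and $V_0\sm N^-(w)$.
\end{txteq}
Otherwise the same would fail in the same way for a second vertex $w'\in V_1$ with the same relation to $u$. Then $N^-(w)$ and $N^-(w')$ would differ only finitely, contrary to genericity.

Applying~\eqref{eq_diff} with $w\perp u$ and with $w\to u$ shows that the weights $1$ and $2$ occur. One of the weights $0$ and $3$ occurs too. To see this, take $u\in V_2$, then $v,v'\in V_0$ with $u\to v$ and $u\perp v'$, and then $w\in V_1$ with $v\to w$ and $v'\perp w$. Either $(v,w,u)$ has weight $3$ or $(v',w,u)$ has weight $0$. Next:
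\begin{txteq}\label{eq_many}
for $(v,w,u)\in V_0\times V_1\times V_2$, infinitely many vertices of $V_2$ have the same relations to $v$ and $w$ as $u$.
\end{txteq}
Let $X\sub V_0$ and $Y\sub V_2$ be the infinite sets of vertices with the same relation to $w$ as $v$ and $u$, respectively. If~\eqref{eq_many} fails, then Theorem~\ref{thm_col} for $X\times Y$ shows that $G_{v,w}$ fixes $u$. This group is transitive on $N^-(w)\sm\{v\}$ and on the rest of $V_0\sm\{v\}$. So $N^+(u)\sm\{v\}$, being infinite and coinfinite, is one of these two sets. This contradicts~\eqref{eq_diff}.

The rest of the proof uses only graded homogeneity, genericity and~\eqref{eq_many}. So, interchanging edges and non-edges between consecutive classes if necessary, we may assume that the weights $0,1,2$ occur. We show that a finite graded digraph $F$ embeds in $D$ if all its weights occur in $D$. This gives the three types.

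We use induction on the number of vertices of $F$ of grade $0$ or $1$. If there is at most one of each, the claim follows from genericity and~\eqref{eq_many}, as triples of equal weight differ only by a shift. Otherwise let $a,a'$ be two such vertices of equal grade. Add to $F$ a vertex $u$ of grade $2$ adjacent only to $a$. This creates no triple of weight $3$. By induction $F+u-a$ and $F+u-a'$ embed, and by homogeneity we may assume that the embeddings agree on their common part. The images of $a$ and $a'$ are distinct because of $u$, and non-adjacent because they have equal grade. So $F$ embeds.
\end{proof}

\subsection{\boldmath The case $\oA\ne\oB$}

Now no two successors of a vertex have a common successor. So the link is edgeless and $D$ is triangle-free. By~\eqref{eq_bypass} there is no bypass.

\begin{lem}\label{lem_fork}
If $x\to a\to u$ and $x\to a'\to u'$ with $a\ne a'$, then $u\perp u'$ and $(u,u')\notin\oA\cup\oB$. Moreover, all cycles of length $4$ are alternating.
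\end{lem}

\begin{proof}
The sets $N^+(a)$ and $N^+(a')$ are disjoint orbits of $G_{x,a,a'}$, and some automorphism interchanges them. If there were an edge between them, then $u$ would have both a predecessor and a successor in $N^+(a')$, giving a bypass. So all paths $u\leftarrow a\leftarrow x\to a'\to u'$ are induced, and their pairs of ends form one orbit $\mathsf K$.

Suppose that $\mathsf K=\oB$. Take a second vertex $\bar u\in N^+(a)$, and common successors $w$ of $u,u'$ and $\bar w$ of $\bar u,u'$. Then $(w,\bar w)\in\mathsf K\cap\oA$, contrary to $\oA\ne\oB$.

Suppose that $\mathsf K=\oA$, and let $w$ be a common predecessor of $u,u'$. The path $a\to u\leftarrow w\to u'\leftarrow a'$ is induced and its ends form a pair in $\oA$. We have $N^+(w)\not\sub N^+(a)$, and some automorphism interchanges $a$ and $w$. So there is some $\bar u\in N^+(a)\sm N^+(w)$. Let $\bar w$ be the image of $w$ under an automorphism that fixes $a,x,a',u'$ and interchanges $u,\bar u$. Then $w\to u\leftarrow a\to\bar u\leftarrow\bar w$ is an induced path of the same shape whose ends have the common successor $u'$. This again contradicts $\oA\neq\oB$.

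The only non-alternating cycle of length $4$ not yet excluded is the directed one. If it occurs, then every $2$-arc lies on one. Closing up $b\to x\to a$ and $b\to x\to a'$ gives a pair in $\mathsf K\cap\oB$.
\end{proof}

Consider the equivalence relation on edges generated by having the same head or the same tail. Its classes form the \emph{reachability digraphs} of Cameron, Praeger and Wormald~\cite{CPW}, which are all isomorphic to one digraph $\Delta$. We do not yet know that they are induced.

Call a cycle $Z$ \emph{irreducible} if it is induced and no vertex outside it has two neighbours whose distance along $Z$ is at least $3$. Every other cycle is the sum of two shorter ones, so the irreducible cycles span the cycle space of $D$ over $\ZZ_2$. For irreducible $Z$, Lemma~\ref{lem_fork} gives:
\begin{txteq}\label{eq_irr}
if a vertex outside $Z$ has two neighbours on $Z$, then these are two steps apart on $Z$, and the resulting cycle of length $4$ is alternating.
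\end{txteq}
The transit vertices cut a non-alternating cycle into alternating \emph{segments}.

\begin{lem}\label{lem_segments}
Let $Z$ be a non-alternating irreducible cycle. Then the reachability digraphs are induced and bipartite. Either $\Delta\cong K_{2,2}$ and all segments of $Z$ have length $2$, or $\Delta\cong CP_k$ with $k\ge3$ and all segments have length $3$.
\end{lem}

\begin{proof}
Write $Z=xa_1\ldots a_{n-1}$, where $x$ is any transit vertex and $x\to a_1$. Note that $n\ge5$. Let $a_1'\in N^+(x)\sm\{a_1\}$. By~\eqref{eq_irr}, $x$ is its only neighbour on the path $a_3\ldots a_{n-1}x$. So some automorphism fixes this path and maps $a_1$ to $a_1'$. Let $a_2'$ be the image of $a_2$. If $a_1\to a_2$, then $a_2$ and $a_2'$ contradict Lemma~\ref{lem_fork}, as they have the same relation to their neighbour $a_3$. So $a_2\to a_1$, and no segment has length $1$.

If $a_3\to a_2$, then Lemma~\ref{lem_fork}, applied at $a_3$, gives $a_2'=a_2$. So $N^+(x)\sub N^+(a_2)$, the vertices of each pair in $\oB$ have the same successors, and $\Delta$ is complete. By duality, any segment of length $2$ forces $\Delta$ to be complete. If $a_2\to a_3$, then the induced path $x\to a_1\leftarrow a_2\to a_3$ has the property that every successor of its first vertex has a common predecessor with its last vertex. All induced paths of this shape share this property, so $\oA$ together with equality is transitive.

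In both cases any two heads $w,w_0$ of edges of a reachability digraph have a common predecessor. For $u\to w_0$, therefore, $u=w$ would give a triangle and $w\to u$ a bypass. So the reachability digraphs are induced and bipartite, and hence C-homogeneous. By Theorem~\ref{thm_bip}, $\Delta$ is complete, $CP_k$ or generic, and any two vertices on one side have a common neighbour in $\Delta$. A segment of length at least $4$ is impossible, as a common neighbour of its first and fifth vertex would contradict~\eqref{eq_irr}. Since $Z$ is induced, all segments have length $2$ if $\Delta$ is complete. Otherwise all have length $3$.

Let $y$ be an end of a segment and $p$ its neighbour on that segment. Let $y'\notin Z$ have the same relation to $p$ as $y$. We claim that $y'$ has a second neighbour on this segment. If not, then by~\eqref{eq_irr} it has no second neighbour on $Z$. Let $z$ be the far end of the other segment at $y$. Some automorphism fixes the $z$--$p$ path in $Z-y$ and maps $y$ to $y'$. So $y$ and $y'$ lie on the same side of both reachability digraphs at $y$. This gives $(y,y')\in\oA\cap\oB$, a contradiction.

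If the segments have length $2$, then no such $y'$ can exist. Their middle vertices are alternately sources and sinks, so $d^+=d^-=2$. If they have length $3$, then $y$ is the only neighbour of $p$ in $\Delta$ not adjacent to the other end of the segment. So $\Delta$ is not generic.
\end{proof}

\begin{prop}
If $\oA\ne\oB$, then $D$ is a regular tree, some $DL(\Delta)$, some $M(k,m)$ or some $M'(2m)$.
\end{prop}

\begin{proof}
Let $E$ be the directed multigraph whose nodes are the reachability digraphs. Each vertex $x$ of $D$ is an arc of $E$, from the node containing the edges into $x$ to the node containing the edges out of $x$. Map each element of the cycle space of $D$ to the set of vertices at which an odd number of its edges end. This is a linear map into the cycle space of $E$, and it sends a cycle to its set of transit vertices. It is surjective, since consecutive arcs of a cycle of $E$ can be joined by alternating walks in $D$. So the cycle space of $E$ is spanned by the sets of transit vertices of irreducible cycles.

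If all irreducible cycles are alternating, then $E$ is a tree. So the reachability digraphs are induced and bipartite, and they are glued along single vertices in a tree-like way. By Theorem~\ref{thm_bip}, $D$ is a regular tree or some $DL(\Delta)$.

Otherwise Lemma~\ref{lem_segments} applies. Let $\Delta\cong CP_k$. For a vertex $x$ let $\sigma x$ be the sink not adjacent to $x$ in the reachability digraph having $x$ as a source. The transit vertices of a non-alternating irreducible cycle form an orbit of the permutation $\sigma$. By vertex-transitivity, all orbits arise in this way and have the same finite size $m\ge2$. They are disjoint and span the cycle space of $E$, so they are exactly the cycles of $E$. Thus $E=X_k(C_m)$ and $D\cong M(k,m)$.

Let $\Delta\cong K_{2,2}$. Then $D$ is the line digraph of $E$, and each vertex has one partner in $\oA$ and one in $\oB$. The transit vertices of a non-alternating irreducible cycle form a component of the graph $\oA\cup\oB$, of size $2m\ge4$ say. As before, these components are exactly the cycles of $E$. They are alternating in $E$, so $E=DL(AC_{2m})$ and $D\cong M'(2m)$.
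\end{proof}

\subsection{A second result}

The four cases of this section give:

\begin{thm}\label{thm_two}
If $D$ contains no transitive triangle, then it occurs in Theorem~\ref{thm_main}.\qed
\end{thm}

Proposition~\ref{prop_suff} and Theorems~\ref{thm_one} and~\ref{thm_two} prove Theorem~\ref{thm_main}.

\end{document}
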